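# A short proof of the classification of multiply-transitive Levi non-degenerate hypersurfaces in $\mathbb C^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubrov, Medvedev and The classified the locally homogeneous Levi non-degenerate hypersurfaces in $\mathbb C^3$ with at least six symmetries. Their proof rests on a separate classification of complex Legendrian contact structures. We give a direct proof, including the exact symmetry dimensions, that can be checked by hand. It uses only the Chern–Moser normal form and elementary Lie theory.

## 1. Introduction

Let $M$ be the germ at $p$ of a real-analytic Levi non-degenerate hypersurface in $\mathbb C^3$. Its *symmetry algebra* $\mathfrak g_{\mathbb R}$ consists of the germs of holomorphic vector fields whose flows preserve $M$. We call $M$ *multiply-transitive* if $\mathfrak g_{\mathbb R}$ is transitive on $M$ and has dimension at least 6.

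Write $x=\operatorname{Re}z_1$, $y=\operatorname{Re}z_2$, $u=\operatorname{Re}w$ and $E(x)=e^{2x}+1$. All $\epsilon$'s are $\pm1$. Real powers and logarithms are taken at positive arguments, and complex ones at $z_1\ne0$.

**Theorem** ([DMT, Theorem 1.1]). *Every multiply-transitive $M$ is locally biholomorphic to one of the following hypersurfaces. Each of them is multiply-transitive, with symmetry algebra as indicated.*

**(1)** *The quadrics $\operatorname{Im}w=|z_1|^2\pm|z_2|^2$, with dimension 15.*

**(2)** *The following tubes, where $\alpha\in\mathbb R$.*

| | equation | dim |
|---|---|---|
| N1 | $u=xy+x^4$ | 8 |
| N2 | $u=xy+x\ln x$ | 7 |
| N3 | $u=E(x)y+E(x)\ln E(x)$ | 7 |
| N4 | $u=xy+x^\alpha$ $(\alpha\ne0,1,2,3,4)$; $\ u=xy+x^k\ln x$ $(k=0,2,3)$ | 6 |
| N5 | $u=ye^x+e^{\alpha x}$ $(\alpha\neq-1,0,1,2)$; $\ u\cos x+y\sin x=e^{\alpha x}$; $\ u=xy+e^x$; $\ u=ye^x-x^2/2$ | 6 |
| D1 | $u=\alpha\ln x+\ln y$; $\ u=\alpha\ln E(x)+\ln y$; $\ u=\alpha\ln E(x)+\ln E(y)$ (all with $\alpha\ne0,-1$) | 7 |
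| D2 | $u=y^2+\epsilon\ln x$; $\ u=y^2+\epsilon\ln E(x)$ | 7 |
| D3 | $u=\alpha\arg(y+ix)+\ln(x^2+y^2)$ | 7 |
| D4 | $u=y^2+\epsilon x^\alpha$ $(\alpha\ne0,1,2)$; $\ u=y^2+\epsilon x\ln x$ | 6 |
| D5 | $xu=y^2-\epsilon x\ln x$ | 6 |
| D6 | $u^2+\epsilon_1x^2+\epsilon_2y^2=1$ | 6 |

**(3)** *The Cartan hypersurfaces and the quaternionic models in $\mathbb{CP}^3$,*
$$\sum_{j=1}^4\epsilon_j|z_j|^2=\beta\Big|\sum_{j=1}^4\epsilon_jz_j^2\Big|\neq0,\qquad \operatorname{Im}(\bar z_1z_3+\bar z_2z_4)=\gamma|z_1z_4-z_2z_3|\ne0 .$$
*Here $\gamma>0$. Either $\beta>1$ and the signature is $(4,0)$, $(3,1)$ or $(2,2)$, or $0<\beta<1$ and it is $(3,1)$, $(2,2)$ or $(1,3)$. The symmetry algebra is a real form of $\mathfrak{so}(4,\mathbb C)$.*

**(4)** *The hypersurfaces $\operatorname{Im}(w+\bar z_1z_2)=F$, where $F$ is $|z_1^\alpha|^2$ with $\alpha\in\mathbb C\setminus\{-1,0,1,2\}$, or $e^{z_1+\bar z_1}$, or $|\ln z_1|^2$. The dimension is 6.*

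The second equation in (3) is the defining relation $b=\gamma|\mu|$ of [DMT, §5.3], written in coordinates. The coordinate formula in the 2017 preprint has an extra term, which is absent from that relation.

### Previous work

Loboda classified the hypersurfaces with 7 symmetries [L2, L3], and the strictly pseudoconvex ones with 6 symmetries up to one omission [L4]. The full theorem is due to Doubrov, Medvedev and The. Their proof has three stages:

1. All multiply-transitive complex integrable Legendrian contact structures in dimension five are classified by Cartan's reduction method. This is a separate paper [ILC].
2. The anti-involutions of each model are computed. This computation is presented in sample cases.
3. Equations are matched to the resulting real forms, with the help of Maple and the classification of affinely homogeneous surfaces.

Later work on the simply-transitive case [DMeT, L5] takes the theorem as an input. I know of no other complete proof.

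### What is new

The list is not new. The proof is, and it needs none of these three stages. The isotropy representation leaves three cases.

* One case is ruled out by an elementary fact about plane conics (§3).
* In the second, the equation $\operatorname{Im}(w+\bar z_1z_2)=F(z_1,\bar z_1)$ is derived from the two rulings of a quadric surface. The problem then reduces to Möbius geometry in one variable, which gives N1–N5 and (4) at once (§4).
* In the third, the isotropy is diagonal, and its two weights determine everything (§5).

Sorting by the Chern–Moser quartic follows [L2, ILC]. The injectivity in Lemma 3 is a special case of a theorem of Beloshapka and Loboda [B, L1], and I include a short proof. Straightening abelian ideals is a standard device, used for example in [DMeT, L5]. Lemma 2 is modelled on the Ma–Trudinger–Wang tensor [MTW].

From Lie theory we use the Levi–Malcev theorem, representations of $\mathfrak{sl}_2$, and the real forms of $\mathfrak{so}(4,\mathbb C)$. We also use Lie's theorem that a finite-dimensional transitive algebra of holomorphic vector fields in one variable lies in $\langle\partial_z,z\partial_z,z^2\partial_z\rangle$ for a suitable coordinate $z$ [O].

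## 2. Four lemmas

### 2.1. Algebraic data

The algebra $\mathfrak g=\mathfrak g_{\mathbb R}\otimes\mathbb C$ is finite-dimensional [CM]. It acts transitively on $(\mathbb C^3,p)$ by holomorphic vector fields. Let $\bar{\mathfrak q}$ be its isotropy subalgebra, let $\mathfrak q$ be the conjugate subalgebra, and put $\mathfrak k=\mathfrak q\cap\bar{\mathfrak q}$.

Then $\mathfrak k_{\mathbb R}=\mathfrak k\cap\mathfrak g_{\mathbb R}\neq0$ is the isotropy algebra of $M$, and $\mathfrak q/\mathfrak k=T_p^{1,0}M$. The bracket
$$\mathfrak q/\mathfrak k\times\bar{\mathfrak q}/\mathfrak k\to\mathfrak g/(\mathfrak q+\bar{\mathfrak q})\cong\mathbb C$$
is the Levi form. A transitive local action is determined by its isotropy subalgebra, and $M$ is the $\mathfrak g_{\mathbb R}$-orbit of $p$. Hence the pair $(\mathfrak g_{\mathbb R},\mathfrak q)$ determines $M$.

For $Y\in\mathfrak k_{\mathbb R}$, let $A_Y$ be the action of $\operatorname{ad}Y$ on $\mathfrak q/\mathfrak k$, and let $\mu(Y)$ be its action on $\mathfrak g/(\mathfrak q+\bar{\mathfrak q})$. Then $A_Y-\mu/2$ is skew-Hermitian for the Levi form, so $\mu=\operatorname{Re}\operatorname{tr}A_Y$.

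**Lemma 1.** *A derivation $D$ of $\mathfrak g$ preserving $\mathfrak q$ and $\bar{\mathfrak q}$ equals $\operatorname{ad}Y$ for some $Y\in\mathfrak k$. If $D$ is real, one can take $Y\in\mathfrak k_{\mathbb R}$.*

*Proof.* Taking real and imaginary parts, we may assume that $D$ is real. The pair $(\mathfrak g\rtimes\mathbb CD,\ \bar{\mathfrak q}\rtimes\mathbb CD)$ defines the same local homogeneous space. So $D$ is induced by a holomorphic field $Y$ vanishing at $p$. The flow of $Y$ fixes $p$ and normalizes $\mathfrak g_{\mathbb R}$, so it preserves the orbit $M$. ∎

In particular, for $Y\in\mathfrak k_{\mathbb R}$ the semisimple and nilpotent parts of $\operatorname{ad}Y$ come from elements of $\mathfrak k_{\mathbb R}$.

### 2.2. The Chern–Moser tensor

Write $\mathbf z=(z,w)\in\mathbb C^2\times\mathbb C$, and replace $(\bar z,\bar w)$ by independent variables $\mathbf a=(a,b)$. Give $z,a$ weight 1 and $w,b$ weight 2. We use the following facts from [CM].

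In suitable coordinates, $M$ has a defining function
$$\rho=\rho_2-S(z,a)-\cdots,\qquad\rho_2=\frac{w-b}{2i}-\langle z,a\rangle .$$
Here $\langle z,\bar z\rangle$ is the Levi form and $S$ is trace-free of bidegree $(2,2)$. The omitted terms have weight at least 5, and degree at least 2 in each of $z$ and $a$. The hypersurface is locally a quadric if and only if $S$ vanishes at every point.

The quadric has a 15-dimensional graded symmetry algebra. Its elements vanishing at $0$ are sums of the following fields. Acting together with their conjugates, they satisfy $Y_m\rho_2=\kappa_m\rho_2$:
$$\begin{aligned}
Y_0&=Az\,\partial_z+\mu w\,\partial_w,&\kappa_0&=\mu,\\
Y_1&=(cw+\ell z)\,\partial_z+\ell w\,\partial_w,\quad \ell=2i\langle z,\bar c\rangle,&\kappa_1&=\ell(z)+\bar\ell(a),\\
Y_2&=rw\,(z\partial_z+w\partial_w),&\kappa_2&=r(w+b).
\end{aligned}$$

A trace-free polynomial divisible by $\langle z,a\rangle$ is zero. So $S$ is determined by its restriction to the cone $\langle z,a\rangle=0$.

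**Lemma 2.** *$S\ne0$ if and only if there are immersed holomorphic curves $\mathbf z(s)$ through $p$ and $\mathbf a(t)$ through $\bar p$ with*
$$\rho(\mathbf z(s),\mathbf a(t))\equiv c\,s^2t^2\pmod{s^3,\,t^3},\qquad c\ne0 .$$
*This condition does not depend on the defining function. It is invariant under independent holomorphic changes of $\mathbf z$ and $\mathbf a$.*

*Proof.* The invariance is clear, so we use the normal form. Suppose the congruence holds. Setting $t=0$ or $s=0$ gives $w=O(s^3)$ and $b=O(t^3)$. The coefficients of $st$, $s^2t$, $st^2$ give
$$\langle z',a'\rangle=\langle z'',a'\rangle=\langle z',a''\rangle=0$$
at the origin. In dimension two this forces $z''\parallel z'$ and $a''\parallel a'$. So $\langle z'',a''\rangle=0$ and $c=-S(z',a')$. For the converse, take straight lines. ∎

**From now on $M$ is not a quadric.** By homogeneity, $S\neq0$.

**Lemma 3.** *The map $Y\mapsto A_Y$ is injective on $\mathfrak k_{\mathbb R}$. In a suitable basis one of the following holds, where $\theta=\theta(Y)$ is real.*

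* **(D)** *$\mu\equiv0$, and all $A_Y$ are diagonal.*
* **(III)** *$\mu\not\equiv0$, and $A_Y=\operatorname{diag}(i\theta,\ \mu+i\theta)$.*
* **(N)** *(D) fails, and $A_Y=\begin{pmatrix}\mu/4+i\theta&0\\ *&3\mu/4+i\theta\end{pmatrix}$.*

*Proof.* Let $0\neq Y\in\mathfrak k_{\mathbb R}$, and expand the tangency condition $Y\rho=\kappa\rho$ by weights. The lowest component $Y_m$ of $Y$ is one of the three fields above. The terms of weight $m+4$, restricted to $\{w=b,\ \langle z,a\rangle=0\}$, give
$$(Y_m-\kappa_m)S=Y_{m+2}\,\rho_2 .$$
Every term on the right has degree at most 1 in $z$ or in $a$. So the part of the left side of degree at least 2 in both must vanish on this set. For $m=1,2$ that part is $\kappa_mS$, which does not vanish. Hence $m=0$, which proves injectivity, and $Y_0S=\kappa_0S$ on the cone.

Define $\xi^\perp$ by $\langle\,\cdot\,,\xi^\perp\rangle=\det(\,\cdot\,,\xi)$. Then $Q(\xi)=S(\xi,\xi^\perp)$ is a non-zero binary quartic. The scalar part of $A_Y$ multiplies $S$ by $2\mu$. So the trace-free part $A^0$, viewed as a linear vector field, satisfies
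$$A^0Q=-\mu Q .$$
In particular $A^0$ preserves each root of $Q$. There are four possibilities.

* If $Q$ has at least three distinct roots, then $A^0=0$ and $\mu=0$.
* If $Q=\xi_1^2\xi_2^2$, then $A^0$ is diagonal and $\mu=0$.
* If $Q=\xi_1^3\xi_2$, then $A^0=\operatorname{diag}(-\mu/2,\mu/2)$.
* If $Q=\xi_1^4$, then $A^0$ is lower triangular with diagonal $(-\mu/4,\mu/4)$. ∎

### 2.3. Homogeneous densities

A *Hermitian polynomial* is a real function $H=c_0+c_1z+\bar c_1\bar z+c_2|z|^2$ of $z\in\mathbb C$. The Möbius group acts on the densities $H|dz|^{-1}$ as the Lorentz group of the form $c_0c_2-|c_1|^2$.

**Lemma 4.** *Let $R|dz|^n$, with $n>0$, be a non-vanishing real-analytic density near $z_0\in\mathbb C$. Let $\mathfrak s$ be the real Lie algebra of Möbius fields that multiply it by constants. Then $\mathfrak s$ is transitive if and only if, up to a Möbius map and a constant factor, $R$ is one of*
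$$1,\qquad e^{z+\bar z},\qquad|z^\delta|^2\ \ (\delta\in\mathbb C),\qquad x^\gamma\ \ (\gamma\in\mathbb R),\qquad(1+|z|^2)^{-n},$$
*where $x=\operatorname{Re}z$. In that case $\dim\mathfrak s=2$, unless $|R|^{-1/n}$ is a Hermitian polynomial $H$. Then $\dim\mathfrak s=4$ if $H$ is null, and $\dim\mathfrak s=3$ otherwise.*

*Proof.* Let $\mathfrak s$ be transitive. If it is not solvable, it contains a conjugate of the stabilizer of $H=1+|z|^2$ or of $H=x$. This subalgebra is perfect, so it preserves the density exactly. Hence $R=c|H|^{-n}$.

If $\mathfrak s$ is solvable, it fixes a point, which we put at $\infty$. It then consists of affine fields. Let $\mathfrak t$ be its ideal of translations.

* If $\dim\mathfrak t=2$, then $\ln|R|$ is affine, so $R$ is $1$ or $e^{z+\bar z}$. In the second case $\mathfrak s=\mathfrak t$.
* If $\dim\mathfrak t=1$, the linear parts are real. After an affine change, $\mathfrak s=\langle i\partial_z,z\partial_z\rangle$. The commutator $i\partial_z$ preserves $R$, so $R=cx^\gamma$.
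* If $\mathfrak t=0$, then $\mathfrak s$ is abelian. After a translation, $\mathfrak s=\mathbb Cz\partial_z$, so $R=c|z^\delta|^2$.

These algebras also prove the converse. Finally, if $|R|^{-1/n}=H$, then $\mathfrak s$ is the stabilizer of the line $\mathbb RH$ in $\mathfrak{so}(1,3)$. ∎

## 3. Case (III) does not occur

We need a classical fact about plane curves.

**Lemma 5.** *Let a Lie algebra of projective fields, of dimension at least 2, preserve a curve germ $\Gamma\subset\mathbb{CP}^2$ that is not a line. Then $\Gamma$ lies on a smooth conic, and the algebra preserves no other smooth conic.*

*Proof.* At a non-inflection point, choose affine coordinates in which the osculating conic is $r:=y-x^2=0$. Some non-zero field of the algebra vanishes at this point. It preserves the osculating conic, so it has the form $\alpha U+\beta U'$, where
$$U=x\partial_x+2y\partial_y,\qquad U'=(2x^2-y)\partial_x+2xy\partial_y .$$
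We have $Ur=2r$ and $U'r=4xr$. Regarding $r|_\Gamma$ as a function of $x$, tangency to $\Gamma$ reads
$$\big(\alpha x+\beta(x^2-r)\big)r'=(2\alpha+4\beta x)\,r .$$
If $r$ had finite order $m\ge5$, we would get $\alpha(m-2)=0$ and then $\beta(m-4)=0$. So $r=0$ on $\Gamma$.

The algebra therefore contains a Borel subalgebra of the stabilizer of the conic, which we may take to be $\langle U,U'\rangle$. These two fields are independent off the set $y(y-x^2)=0$. This gives the last claim. ∎

Assume (III). Choose $Y\in\mathfrak k_{\mathbb R}$ with $\mu=1$, and grade $\mathfrak g$ by the real parts of the eigenvalues of $\operatorname{ad}Y$. Since $\mathfrak k$ is abelian, we get
$$\mathfrak g=\mathfrak g_0\ltimes V,\qquad\mathfrak g_0=\mathfrak k+\langle e,\bar e\rangle,\qquad V=\mathfrak g_1=\langle f,\bar f,[e,\bar f]\rangle .$$
Here $e,f\in\mathfrak q$, and $V$ is abelian of dimension 3.

The $\mathfrak g_0$-orbit of $\mathbb C\bar f$ is a curve $\Gamma\subset\mathbb P(V)$. Consider the bundle over $\Gamma$ with fibre $V/l$ at $l$. The algebra $\mathfrak g$ acts on it transitively, with isotropy $\bar{\mathfrak q}$. So this bundle is our $\mathbb C^3$, and $M$ is the image of $\Gamma\times V_{\mathbb R}$. The complexified equation of $M$ is
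$$\det(l,\,l',\,v-v')=0,\qquad l\in\Gamma,\quad l'\in\bar\Gamma,\quad v\in V/l,\quad v'\in V/l' .$$

The element $e$ moves $\mathbb C\bar f$ and fixes $\mathbb Cf$, while $\bar e$ does the opposite. So $\mathfrak g_0$ induces a projective algebra of dimension at least 2, which preserves both $\Gamma$ and $\bar\Gamma$. By Lemma 5, either they lie on one conic or both are lines. In the second case the line $\Gamma=\mathbb P\langle\bar f,[e,\bar f]\rangle$ misses $\mathbb Cf$, and conjugately for $\bar\Gamma$.

In linear coordinates we may therefore take
$$l=(1,s,s^2),\ \ l'=(1,t,t^2)\qquad\text{or}\qquad l=(1,s,0),\ \ l'=(1,t,1),$$
with $v-v'=(0,z_2-a_2,w-b)$. The equation becomes
$$w-b=(s+t)(z_2-a_2)\qquad\text{or}\qquad z_2-a_2=(t-s)(w-b).$$
These agree up to renaming the variables and changing the sign of $s$. The first can be written as
$$(w-sz_2)-(b-ta_2)=tz_2-sa_2,$$
which is a complexified quadric. By Lemma 2, $S=0$, a contradiction.

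## 4. Case (N)

### Step 1. The isotropy

*We claim that some $X\in\mathfrak k_{\mathbb R}$ has $A_X\ne0$ nilpotent, and that either $\mathfrak k=\mathbb CX$ or some $J\in\mathfrak k_{\mathbb R}$ has $A_J=i\,\mathrm{Id}$.*

The nilpotent $A_Y$ are proportional and skew-Hermitian, so they span at most one real dimension. If $\mu\equiv0$, some $A_Y$ is not scalar, and the claim follows by taking nilpotent and semisimple parts.

Otherwise choose $Y$ with $\mu=4$, and grade $\mathfrak g$ by the real parts of the eigenvalues of $\operatorname{ad}Y$. Then
$$\mathfrak k=\mathfrak g_0\oplus\mathfrak g_2,\quad\dim\mathfrak g_2\le1,\quad\mathfrak g_1=\langle e,\bar e\rangle,\quad\mathfrak g_3=\langle f,\bar f\rangle,\quad\dim\mathfrak g_4=1,$$
with $e,f\in\mathfrak q$.

If $\mathfrak g_2=0$, the operator equal to $0,1,1,2$ on $\mathfrak g_0,\mathfrak g_1,\mathfrak g_3,\mathfrak g_4$ is a derivation. It induces the identity on $\mathfrak q/\mathfrak k$, contrary to Lemmas 1 and 3. So $\mathfrak g_2$ provides $X$.

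Next, $\mathfrak k$ preserves $\langle e,f\rangle$, and $[e,f]\in\mathfrak q\cap\mathfrak g_4=0$. Hence the operator equal to $i$ on $e,f$, to $-i$ on $\bar e,\bar f$, and to $0$ on $\mathfrak k+\mathfrak g_4$ is a real derivation. Lemma 1 provides $J$.

### Step 2. An ideal of $\mathfrak q$

The kernel of $A_X$ is a Levi-null line. Choose $e\in\mathfrak q$ over another null line and put $f=[X,e]$. Then
$$[e,\bar e]\in\mathfrak q+\bar{\mathfrak q},\qquad[e,\bar f]\notin\mathfrak q+\bar{\mathfrak q}.$$
*We claim that $e$ can be chosen so that $\mathfrak p=\langle X,f\rangle$ is an abelian ideal of $\mathfrak q$.*

Suppose that $J$ exists. It is central in $\mathfrak k$, so the generalized $i$-eigenspace of $\operatorname{ad}J$ is an abelian, $\mathfrak k$-invariant complement to $\mathfrak k$ in $\mathfrak q$. Take $e$ in it. The claim follows from the triangular form in (N).

Suppose that $\mathfrak k=\mathbb CX$. Then $[X,f]=\alpha X$ for some $\alpha$. If $\alpha=0$, the Jacobi identity gives $[X,[e,f]]=0$. So $[e,f]\in\mathfrak p$, as required.

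It remains to exclude $\alpha\ne0$. In that case $[\mathfrak q,\mathfrak q]$ contains $X$ and $f$, so it is not nilpotent. Hence $\mathfrak q\cong\mathfrak{sl}_2$. Write $\mathfrak g=\mathfrak q\oplus\mathfrak m$, where $\mathfrak m\cong\mathfrak g/\mathfrak q$ is a non-trivial 3-dimensional $\mathfrak q$-module.

If $\mathfrak m$ were irreducible, $\bar f$ would be a highest weight vector for $X$ in $\mathfrak g/\mathfrak q$. Then $\mathfrak q$ would map it into the unique $X$-invariant plane, which is $\bar{\mathfrak q}/\mathfrak k$. This contradicts $[e,\bar f]\notin\mathfrak q+\bar{\mathfrak q}$.

So $\mathfrak m=V\oplus\mathbb CZ$, with $V$ the standard module. By equivariance, $[V,V]\subset\mathbb CZ$, and $Z$ acts on $V$ by a scalar $\lambda$. The algebra $\mathfrak g$ is perfect, because $\mathfrak q$ and $\bar{\mathfrak q}$ generate it. So $[V,V]=\mathbb CZ$, and then $0=[Z,Z]=2\lambda Z$. Thus $Z$ is central and $\mathfrak m$ is the radical.

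By Malcev's theorem, $\bar{\mathfrak q}=e^{\operatorname{ad}v}\mathfrak q$ with $0\ne v\in V$. Choose $h\in\mathfrak q$ with $[h,v]=v$. Let $D$ be the derivation equal to $0,1,2$ on $\mathfrak q,V,Z$. Then $D-\operatorname{ad}h$ preserves $\mathfrak q$ and kills $v$, so it preserves $\bar{\mathfrak q}$. It does not kill the central element $Z$, which contradicts Lemma 1.

### Step 3. An abelian ideal of $\mathfrak g$

Put $T=[e,\bar f]$ and $\mathfrak n=\langle X,f,\bar f,T\rangle$, a space of dimension 4. We have
$$T-\bar T=[X,[e,\bar e]]\in\mathfrak p+\bar{\mathfrak p},$$
so $\mathfrak n$ is stable under conjugation. Applying $\operatorname{ad}X$ once more gives $2[f,\bar f]=0$. So $\mathfrak p+\bar{\mathfrak p}$ is abelian. The Jacobi identity now gives $[\mathfrak p,T]=0$, and by conjugation $[\bar{\mathfrak p},\bar T]=0$. Hence $\mathfrak n$ is abelian.

From $\mathfrak q=\mathfrak k+\langle e,f\rangle$ we get $[\mathfrak q,\bar{\mathfrak p}]\subset\mathfrak n$, and hence $[\mathfrak g,\mathfrak p+\bar{\mathfrak p}]\subset\mathfrak n$. Also
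$$[\mathfrak q,\bar T]=[\mathfrak q,[\bar e,f]]\subset[\mathfrak g,f]+[\bar e,\mathfrak p]\subset\mathfrak n .$$
So $\mathfrak q$ and $\bar{\mathfrak q}$ normalize $\mathfrak n$, and $\mathfrak n$ is an ideal.

### Step 4. The equation

As an algebra of holomorphic fields, $\mathfrak n$ has rank 2 at $p$, with kernel $\langle X,\bar f\rangle$. Being an ideal, it has rank 2 everywhere. Straighten $f$ and $T$. In the resulting coordinates $(z,\zeta)\in\mathbb C\times\mathbb C^2$, each $Y\in\mathfrak n$ is a field $(P(z)Y)\,\partial_\zeta$. Here $P(z):\mathfrak n\to\mathbb C^2$ is linear, onto, and holomorphic in $z$.

Regard $L(z)=\ker P(z)$ as a line in $\mathbb P(\mathfrak n)=\mathbb{CP}^3$. These lines have two properties.

* *Nearby lines $L(z)$ are pairwise skew.* Indeed, for $Y\in L(0)$ we have $[e,Y](p)=dz(e)\,P'(0)Y$. Since $[e,X]=-f$ and $[e,\bar f]=T$, the map $P'(0)$ is injective on $L(0)$.
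* *Each $L(z)$ meets each $\overline{L(z')}$.* For $z=z'=0$ both contain $X$. For $z=z'$ the statement follows because $\mathfrak g_{\mathbb R}$ is transitive on the $z$-line. The incidence condition is holomorphic in $(z,\bar z')$, so it holds identically.

Three pairwise skew lines lie on a unique smooth quadric, and their common transversals form its other ruling. So the $L(z)$ lie in one ruling of a smooth quadric, and their conjugates lie in the other. This quadric is real, and conjugation exchanges its rulings, so it has signature $(1,3)$.

We may therefore identify $\mathfrak n_{\mathbb R}$ with the Hermitian $2\times2$ matrices, and the quadric with $\det Y=0$. After transposing if necessary and reparametrizing $z$, we have
$$L(z)=\{Y:Y\xi=0\},\qquad\xi=(z,1)^t .$$
A $z$-dependent linear change of $\zeta$ gives $P(z)Y=Y\xi$. The $\mathfrak n_{\mathbb R}$-orbits are then the common level sets of $z$ and $\operatorname{Im}\xi^*\zeta$. Hence $M$ has the form
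$$M_F:\qquad\operatorname{Im}(\zeta_2+\bar z\zeta_1)=F(z,\bar z).$$

### Step 5. Reduction to a density

Let $B\in SL_2(\mathbb C)$, let $c\in\mathbb R^*$, and let $h(z)\in\mathbb C^2$ be holomorphic. Define $z'$ and $j(z)$ by $B\xi(z)=j\,\xi(z')$, and put
$$\zeta'=c\,j^{-1}(B^*)^{-1}\big(\zeta+h(z)\big).\tag{$*$}$$
This map takes $M_F$ to $M_{F'}$, where $F'=c|j|^{-2}(F+\operatorname{Im}\xi^*h)$.

Put $R=F_{zz\bar z\bar z}$. The real functions with $R=0$ are exactly the functions $\operatorname{Im}\xi^*h$. Since $dz'=j^{-2}dz$ and $j$ is affine, we have Bol's identity $\partial_{z'}^2(\varphi/j)=j^3\partial_z^2\varphi$. Therefore
$$R'\,|dz'|^3=c\,R\,|dz|^3 .$$
So $M_F$ and $M_{F'}$ are related by a map $(*)$ exactly when their densities agree up to a Möbius map and a constant factor.

The flows of $\mathfrak g_{\mathbb R}$ preserve $\mathfrak n_{\mathbb R}$ and the ruling $L$. So they act on $\mathfrak n$ by $Y\mapsto c(B^*)^{-1}YB^{-1}$, as $(*)$ does. A map commuting with $\mathfrak n$ preserves $L(z)$, so it fixes $z$ and translates each fibre. Hence these flows have the form $(*)$.

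It follows that the algebra $\mathfrak s$ of the density $R|dz|^3$ is transitive. Also $R$ is nowhere zero, since otherwise $R\equiv0$ and $M$ is a quadric. A symmetry $(*)$ with $B=1$ has $c=1$ and $\operatorname{Im}\xi^*h=0$, so $h=Y\xi$ with $Y$ Hermitian. Thus
$$\dim\mathfrak g=4+\dim\mathfrak s.\tag{$**$}$$

Conversely, take any $F$ with $R\ne0$ and $\mathfrak s$ transitive. The maps $(*)$ give a transitive algebra $\mathfrak g'$ on $M_F$. In Lemma 2 take $z=z_0+s$ and $a=\bar z_0+t$. The other coordinates of the two curves can absorb all terms of $F$ of degree at most 1 in $s$ or in $t$. This leaves $R(z_0)s^2t^2/4$, so $S\neq0$.

The ideal $\mathfrak n'\subset\mathfrak g'$ of the fields $Y\xi\,\partial_\zeta$ contains a non-zero real isotropy element $X$, and $A_X$ is nilpotent. So $M_F$ is in case (N), and Step 3 gives an ideal $\mathfrak n\ni X$ of its full algebra. For $e\in\mathfrak q\cap\mathfrak g'$ as in Step 2, both $\mathfrak n$ and $\mathfrak n'$ contain the four independent elements
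$$X,\quad[X,e],\quad[X,\bar e],\quad[e,[X,\bar e]].$$
Hence $\mathfrak n=\mathfrak n'$, and $(**)$ holds for $M_F$.

### Step 6. The list

Apply Lemma 4 with $n=3$. The inversion $z\mapsto1/z$ replaces $\delta$ by $-3-\delta$. So $\delta=-3$ reduces to $R=1$, and $\delta=-1$ reduces to $\delta=-2$. Integrating the remaining densities gives the following table, up to constant factors.

| $R$ | $F$ | $\dim\mathfrak g$ | model |
|---|---|---|---|
| $1$ | $x^4$ | 8 | N1 |
| $x^{-3}$ | $x\ln x$ | 7 | N2 |
| $(1+z\bar z)^{-3}$ | $(1+z\bar z)\ln(1+z\bar z)$ | 7 | N3 |
| $x^\gamma$, $\gamma\ne0,-3$ | $x^{\gamma+4}$, times $\ln x$ if $\gamma=-1,-2,-4$ | 6 | N4 |
| $z^\delta\bar z^{\bar\delta}$, $\delta\ne0,-1,-2,-3$ | $z^{\delta+2}\bar z^{\bar\delta+2}$ | 6 | (4) |
| $(z\bar z)^{-2}$ | $\ln z\ln\bar z$ | 6 | (4) |
| $e^{z+\bar z}$ | $e^{z+\bar z}$ | 6 | (4) |

To identify the tubes, write each as $\operatorname{Re}(\zeta_2+\bar z\zeta_1)=F$, with $\zeta$ linear in $(z_2,w)$.

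* For $u=xy+F(x)$, take $z=z_1$.
* For N3, take $z=e^{z_1}$, so that $E(x)=1+|z|^2$.
* For $u=ye^x+G(x)$, take $z=e^{z_1/2}$. Then $G=e^{\alpha x}$ gives $F=|z^\alpha|^2$, and $G=-x^2/2$ gives $R=-|z|^{-4}$.
* For $u\cos x+y\sin x=e^{\alpha x}$, take $z=e^{iz_1}$ and multiply by $|z|$. Then $F=|z^{(1-i\alpha)/2}|^2$.

In particular the tubes N5 belong to family (4). This completes case (N).

## 5. Case (D)

Here $\mathfrak k$ is abelian. The skew-Hermitian matrices are a real form of $\mathfrak{gl}_2(\mathbb C)$, so $\mathfrak k$ embeds in the complex diagonal matrices and $\dim\mathfrak k\le2$.

Choose $0\ne X\in\mathfrak k_{\mathbb R}$, generic if $\dim\mathfrak k=2$. The nilpotent part of $\operatorname{ad}X$ vanishes, by Lemmas 1 and 3. Write $\mathfrak g_\lambda$ for the eigenspaces. Choose eigenvectors $e_1,e_2\in\mathfrak q$ of weights $\lambda_1,\lambda_2$ that form a basis modulo $\mathfrak k$. Choose Levi-dual eigenvectors $f_1,f_2\in\bar{\mathfrak q}$, of weights $-\lambda_1,-\lambda_2$.

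If $\lambda_1\ne\lambda_2$, conjugation permutes the eigenlines modulo $\mathfrak k$ in one of two ways:

* *orthogonal case:* $\bar e_j\parallel f_j$, and both weights are imaginary;
* *null case:* $\bar e_1\parallel f_2$, and $\lambda_2=-\bar\lambda_1$.

Call $M$ *split* if $\lambda_1\neq\lambda_2$, some real $Z\notin\mathfrak q+\bar{\mathfrak q}$ spans an ideal, and $\bar{\mathfrak q}+\langle Z,e_j\rangle$ is a subalgebra for $j=1,2$. We first go through the possible weights, and treat split hypersurfaces in §5.4.

### 5.1. The case $\lambda_1\lambda_2(\lambda_1+\lambda_2)\ne0$

Here $\mathfrak g_0=\mathfrak k+\mathbb CT$ with $T$ real. Since $\mu=0$, we have $[T,\mathfrak k]\subset\mathfrak k$. So $\operatorname{ad}T$ preserves $\mathfrak q$ and $\bar{\mathfrak q}$. By Lemma 1, subtracting an element of $\mathfrak k_{\mathbb R}$ from $T$ gives a central element $Z$.

*Equal weights are impossible.* If $\lambda_1=\lambda_2=\lambda$, then $\mathfrak k=\mathbb CX$. For $e\in\mathfrak g_\lambda$ and $f\in\mathfrak g_{-\lambda}$, write $[e,f]\equiv\nu(e,f)X$ modulo $Z$. The Jacobi identity gives $\nu(e,f)e'=\nu(e',f)e$, so $\nu=0$. Then the operator equal to $0,1,2$ on $X,\mathfrak g_{\pm\lambda},Z$ is a derivation, contrary to Lemma 1.

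So the weights $0,\pm\lambda_1,\pm\lambda_2$ are distinct. If $[e_1,f_2]=[e_2,f_1]=0$, then $M$ is split. For generic weights this is automatic. More precisely:

> **(★)** If $\dim\mathfrak k=2$, then $\mathfrak g=\mathfrak k\oplus\mathbb CZ\oplus\langle e_1,f_1\rangle\oplus\langle e_2,f_2\rangle$, the element $Z$ is central, and $e_1,f_1$ commute with $e_2,f_2$.

This will give the exact dimensions. Suppose a homogeneous model has $S\ne0$, and has an isotropy element with $\mu=0$ and two distinct eigenvalues. By Lemma 3 it is in case (D). So it has 6 or 7 symmetries, and it has 7 only if (★) holds.

Now suppose that $[e_1,f_2]$ or $[e_2,f_1]$ is non-zero. Then $\mathfrak k=\mathbb CX$, and $\lambda_1-\lambda_2$ is a weight. After renumbering, $\lambda_1=2\lambda_2$, which forces the orthogonal case. Put $h=X/\lambda_2$, so that $\bar h=-h$. After rescaling $e_1$ we have
$$[e_1,\bar e_2]=e_2,\qquad[e_1,e_2]=0,\qquad[e_j,\bar e_j]=\alpha_jh+i\beta_jZ,$$
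with $\alpha_j,\beta_j$ real and $\beta_j\neq0$.

The Jacobi identity for $(e_1,e_2,\bar e_2)$ gives $\alpha_2=0$. For $(e_1,\bar e_1,e_2)$ it gives $\alpha_1=1$. Real rescalings of $Z$ and $e_2$ give $\beta_1=1$ and $\beta_2=\pm1$. So there is at most one such $M$ for each Levi signature.

The two tubes D5, which have different signatures, realize both. Besides the imaginary translations, they admit
$$z_1\partial_{z_2}+2z_2\partial_w,\qquad2z_1\partial_{z_1}+z_2\partial_{z_2}-2\epsilon\partial_w,\qquad i\big(z_1^2\partial_{z_1}+z_1z_2\partial_{z_2}+(z_2^2-2\epsilon z_1)\partial_w\big).$$
These six fields span a transitive algebra $\mathfrak{sl}_2\ltimes\mathfrak{heis}_3$. The isotropy at $(1,0,0)$ has weights $\pm2i$ on $\mathfrak{sl}_2$ and $\pm i$ on its standard module. So $[e_1,\bar e_2]\ne0$, and (★) fails.

To check that $S\ne0$, apply Lemma 2 with
$$x=1+s+t,\qquad y=k\big(s+t+\tfrac12(s^2+t^2)\big),\qquad2k^2=-\epsilon .$$
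Modulo $s^3,t^3$, the only mixed term of $y^2/x-\epsilon\ln x$ is $\frac32k^2s^2t^2$. The pure terms are absorbed by $w(s)$ and $b(t)$.

### 5.2. The case $\lambda_1\lambda_2=0$

Normalize $(\lambda_1,\lambda_2)=(0,i)$. For $Y\in\mathfrak g_0$, write $[Y,e_2]=\chi(Y)e_2$. The element $Z_0=i[e_2,\bar e_2]$ is real and lies outside $\mathfrak q+\bar{\mathfrak q}$. For real $Y\in\mathfrak g_0$ we have
$$[Y,Z_0]=2\operatorname{Re}\chi(Y)\,Z_0 .$$
Taking $Y=Z_0$ shows that $\chi(Z_0)=ir$ with $r$ real.

* If $r\neq0$, then $\operatorname{Re}\chi=0$ on real elements, because $\chi$ kills brackets. So $Z=Z_0-rX$ is central.
* If $r=0$, then $Z=Z_0$ spans an ideal, and $\langle e_2,\bar e_2,Z\rangle$ is a Heisenberg algebra.

In both cases the grading shows that $M$ is split.

### 5.3. The case $\lambda_1+\lambda_2=0$

Here $\mathfrak k=\mathbb CX$ and $[e_1,e_2]\in\mathfrak k$.

Suppose that $[e_1,e_2]=0$. By conjugation, $[f_1,f_2]=0$. Then $e_1,f_1$ commute with $e_2,f_2$, and hence with $[e_2,f_2]$. So $\mathfrak g_0=\langle X,[e_2,f_2]\rangle$ preserves the lines of $e_1$ and $f_1$. By symmetry it also preserves those of $e_2$ and $f_2$. The operator equal to $1$ on the $e_j$, to $-1$ on the $f_j$, and to $0$ on $\mathfrak g_0$ is then a derivation. It is not a multiple of $\operatorname{ad}X$, which contradicts Lemma 1.

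Hence $\mathfrak q\cong\mathfrak{sl}_2$. Its weights show that $\mathfrak g/\mathfrak q$ is the adjoint module. So the radical of $\mathfrak g$ is either zero or an abelian complement to $\mathfrak q$. In the models below $\mathfrak q$ is not solvable, so (★) fails. Their dimension is therefore 6 once we know that $S\ne0$.

**Non-zero radical.** Straighten the real radical to the imaginary translations. Then $\mathfrak g_{\mathbb R}$ consists of affine fields with real linear parts. A Levi factor has a fixed point, which we take as the origin, and it acts as $\mathfrak{so}(3)$ or $\mathfrak{so}(2,1)$. So $M$ is the tube over a level set of a non-degenerate quadratic form. The zero level is Levi degenerate, and the other levels give D6.

For D6, take $\rho=(\mathbf z+\mathbf a,\mathbf z+\mathbf a)-4$ and a complex orthonormal basis $p,\xi,\eta$ with $p$ real. The curves
$$\mathbf z=(1-s^2)p+2s\xi,\qquad\mathbf a=(1-t^2)p+2t\eta$$
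give $\rho=(s^2+t^2)^2$. So $S\ne0$.

**Zero radical.** Now $\mathfrak g=\mathfrak{sl}_2\times\mathfrak{sl}_2=\mathfrak{so}(4,\mathbb C)$. The subalgebra $\bar{\mathfrak q}$ is not an ideal, so it is the graph of an isomorphism between the factors. All such graphs are conjugate. So $\bar{\mathfrak q}$ is the stabilizer of a vector $p\in\mathbb C^4$ with $(p,p)=1$, and our $\mathbb C^3$ is the affine quadric $(z,z)=1$.

The real forms are $\mathfrak{so}(4)$, $\mathfrak{so}(3,1)$, $\mathfrak{so}(2,2)$ and $\mathfrak{sl}_2(\mathbb R)\times\mathfrak{su}(2)$. Each is the commutant of an antilinear map $\sigma$.

* For the first three, $(z,z)=\sum\epsilon_jz_j^2$ and $\sigma z=\bar z$.
* For the last, $(z,z)=z_1z_4-z_2z_3$ and $\sigma z=(-\bar z_2,\bar z_1,-\bar z_4,\bar z_3)$. Then $(z,\sigma z)=-i\operatorname{Im}(\bar z_1z_3+\bar z_2z_4)$.

So $M$ lies in a level set $(z,\sigma z)=\beta$. In $\mathbb{CP}^3$ this reads $(z,\sigma z)=\beta|(z,z)|$, which gives the two equations in (3).

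The span $\Pi$ of $p$ and $\sigma p$ is a plane, since $\mathfrak q\neq\bar{\mathfrak q}$. Whenever $\Pi$ is a plane, the level set is smooth. It is also homogeneous, because the isotropy $\Lambda^2\Pi^\perp$ is one-dimensional. Its complexified Levi form is the restriction of $(\ ,\ )$ to $\Pi^\perp$, which is non-degenerate exactly when $\beta^2\ne1$.

For $\beta=0$ the level set is a quadric. For $\beta^2\neq0,1$, let $n,n'$ be the basis of $\Pi$ dual to $p,\sigma p$, and let $\xi,\eta$ be orthonormal in $\Pi^\perp$. The curves
$$p+s\xi-\tfrac12s^2n,\qquad\sigma p+t\eta-\tfrac12t^2n'$$
lie on the affine quadric up to fourth-order terms. Their product is $\beta+\frac14(n,n')s^2t^2$, and $(n,n')=\beta/(\beta^2-1)$. So $S\ne0$.

It remains to normalize the parameter. In the quaternionic case, exchanging $(z_1,z_2)$ with $(z_3,z_4)$ makes $\gamma>0$. In the other cases, changing the sign of the form makes $\beta>0$. The vectors $\operatorname{Re}p$ and $\operatorname{Im}p$ are orthogonal, with squares $(\beta+1)/2$ and $(\beta-1)/2$. This gives exactly the signatures in (3).

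### 5.4. Split hypersurfaces

Straighten $Z=i\partial_w$, so that $M$ is $u=\Phi(z,\bar z)$. The Hermitian metric $\partial\bar\partial\Phi$ on $\mathbb C^2$ determines $M$, and its holomorphic homotheties lift to symmetries. The algebra $\mathfrak g_{\mathbb R}$ acts transitively on $\mathbb C^2$ by homotheties. Elements commuting with $Z$ act by isometries.

The subalgebras $\bar{\mathfrak q}+\langle Z,e_j\rangle$ define two invariant holomorphic foliations of $\mathbb C^2$, which we take as coordinate lines. Put $(a_1,a_2)=(\bar z_1,\bar z_2)$ in the orthogonal case and $(a_1,a_2)=(\bar z_2,\bar z_1)$ in the null case. Then $\Phi_{z_1a_2}=\Phi_{z_2a_1}=0$ at $p$, and by invariance everywhere. So, up to pluriharmonic terms,
$$\Phi=\Phi_1(z_1,a_1)+\Phi_2(z_2,a_2).$$

Put $m_j=(\Phi_j)_{z_ja_j}$. Let
$$K_j=-(\ln m_j)_{z_ja_j}/m_j$$
be the curvature of the metric $m_j\,dz_j\,da_j$. Reparametrize $z_j$ and $a_j$ separately so that $m_j=1$ on both axes. Then
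$$\Phi_j=z_ja_j-\tfrac14K_j(p)\,z_j^2a_j^2+\cdots .$$
The only $(2,2)$-terms are the displayed ones. Lemma 2, with $z=(s,s)$ and $a=(t,-t)$, shows that $S\ne0$ if $K_1+K_2\ne0$. If $K_1+K_2=0$, the $(2,2)$-part is divisible by $z_1a_1+z_2a_2$, and the proof of Lemma 2 gives $S=0$. Thus
$$S\ne0\iff K_1+K_2\ne0 .$$

**Both curvatures constant.** This holds whenever $Z$ is central. With $m_j=1$ on the axes, the equation for $K_j$ determines the Taylor series of $m_j$. So in the null case $M$ is determined by $K_1=\bar K_2\in\mathbb C$. In the orthogonal case each factor is, up to sign, a Riemannian surface of constant curvature, so $M$ is determined by the $K_j$ and the signs of the $m_j$.

The isometries act transitively and include a 2-dimensional algebra of rotations. So the dimension is exactly 7 when $K_1+K_2\ne0$.

For a potential $G(x)$ we have $m=G''/4$ and $K=-(\ln|G''|)''/G''$. This gives the following table.

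| $G$ | $K$ | sign of $m$ |
|---|---|---|
| $\pm x^2$ | $0$ | $\pm$ |
| $\alpha\ln x$ | $2/\alpha$ | $-\operatorname{sgn}\alpha$ |
| $\alpha\ln E(x)$ | $2/\alpha$ | $\operatorname{sgn}\alpha$ |

Every pair of a curvature and a sign occurs. After rescaling and exchanging the factors, the orthogonal case therefore gives exactly D1 and D2.

In the null case, $\Phi_1=C\ln(z_1+a_1)$ has $K_1=2/C$. The condition $K_1+K_2\ne0$ means $\operatorname{Re}C\ne0$, so we can rescale to $C=1-i\alpha/2$. Since
$$y+ix=\tfrac12(z_2+iz_1)+\tfrac12\,\overline{(z_2-iz_1)},$$
a linear change of coordinates gives $u=2\operatorname{Re}\big(C\ln(y+ix)\big)$. This is D3.

**Some curvature non-constant.** Then $Z$ is not central, so we are in §5.2 with $r=0$. The real and imaginary parts of $e_2$ act on the $z_2$-line as a transitive abelian algebra of isometries. Hence $K_2=0$.

By Lie's theorem, $\mathfrak g_{\mathbb R}$ acts on the $z_1$-line by Möbius fields in a suitable coordinate. Apply Lemma 4 with $n=2$. The only metrics in that list with non-constant curvature are $m_1=cx^\gamma$ with $\gamma\ne0,-2$. Integrating twice and rescaling gives D4.

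Conversely, D4 has $K_1\ne0=K_2$, so $S\ne0$. Replace $y^2$ by the equivalent potential $|z_2|^2$. The model admits $i\partial_{z_1}$, $i\partial_w$, the lifted translations of $z_2$, the rotation $X=iz_2\partial_{z_2}$, and
$$z_1\partial_{z_1}+\tfrac\alpha2z_2\partial_{z_2}+\alpha w\partial_w .$$
In the logarithmic case, take $\alpha=1$ and add $\epsilon z_1\partial_w$. These six fields are transitive.

The last field commutes with $X$, but not with $[e_2,f_2]$, which is a non-zero multiple of $\partial_w$. Under (★), the whole centralizer of $X$ would commute with $[e_2,f_2]$. So the dimension is 6.

This completes case (D) and the proof of the theorem. ∎
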